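\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\Un}{\mathbf 1}
\newcommand{\vfi}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Char}{Char}

\begin{document}

\title[Character rigidity and the big cell]{A short proof of character rigidity for simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an algebraic group which is quasi-simple over an infinite field $k$. Bekka has described the functions of positive type on $G(k)$ that are invariant under conjugation by $G(k)^+$. We give a short proof of his theorem, which is the same for all ranks, root systems and characteristics. Once the part that factors through $G(k)/G(k)^+$ is removed, an orthogonality relation shows that the function vanishes on the points of $G(k)^+$ in the big Bruhat cell. A moment inequality then carries this vanishing to every non-central element. Neither the classification of the characters of $SL_2(k)$ nor Tits' simplicity theorem is used; for infinite fields, both are consequences.
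\end{abstract}

\maketitle

\section{Introduction}

For a discrete group $\Ga$, let $P(\Ga)$ be the convex set of normalized functions of positive type on $\Ga$. These are the functions $\vfi\colon\Ga\to\mathbf C$ with $\vfi(e)=1$ for which all matrices $(\vfi(g_j^{-1}g_i))_{i,j}$ are positive semi-definite. Given a subgroup $\La$, we call $\vfi$ \textbf{$\La$-invariant} if $\vfi(hgh^{-1})=\vfi(g)$ for all $h\in\La$ and $g\in\Ga$. The $\Ga$-invariant members of $P(\Ga)$ are the \textbf{traces} of $\Ga$. The extremal traces are its \textbf{characters}, and they form the set $\Char(\Ga)$. Functions on a quotient of $\Ga$ will be viewed as functions on $\Ga$, and $\widetilde\chi$ stands for the extension by zero of a function $\chi$ defined on a subgroup.

Let $G$ be an algebraic group defined and quasi-simple over a field $k$. Thus $G$ is connected and semi-simple, and its only connected normal $k$-subgroups are $\{e\}$ and $G$. The center $Z(G)$ is finite. The $k$-points of the unipotent radicals of the parabolic $k$-subgroups of $G$ generate a normal subgroup $G(k)^+$ of $G(k)$.

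Over an infinite field, the characters were found by Kirillov \cite{Kirillov} for $SL_n$ with $n\geq3$, by Ov\v{c}innikov \cite{Ovcinnikov} for Chevalley groups of type other than $A_1$ and $B_2$, and by Peterson and Thom \cite{PT} for $SL_2$. The general result is the main theorem of \cite{Bekka}, and our purpose is to give it a simpler proof.

\begin{thmx}[Bekka]\label{ThmA}
Let $G$ be defined and quasi-simple over an infinite field $k$. Every $G(k)^+$-invariant $\vfi\in P(G(k))$ can be written as
$$\vfi=t\vfi_1+(1-t)\vfi_2,\qquad t\in[0,1],\quad \vfi_1,\vfi_2\in P(G(k)),$$
where $\vfi_1=1$ on $G(k)^+$ and $\vfi_2=0$ outside $Z(G)(k)$. Moreover,
$$\Char(G(k))=\Char(G(k)/G(k)^+)\cup\{\widetilde\chi\mid\chi\in\widehat{Z(G)(k)}\}.$$
\end{thmx}

The proof in \cite{Bekka} is the only one we know in this generality. It starts from the Peterson--Thom theorem for $SL_2$ and extends the vanishing of $\vfi_2$ outwards from the center of a maximal unipotent subgroup, in ten steps. Along the way it uses projection-valued measures, a description of that center with exceptional cases in characteristics $2$ and $3$, and Tits' simplicity theorem.

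We go in the opposite direction and begin with generic elements. The torus elements which then arise are regular, and a four-term identity (Proposition~\ref{Prop-Mixing}) shows that $\vfi_2$ vanishes on the points of $G(k)^+$ in the big Bruhat cell. Next, if $g$ is not central, a generic product of sufficiently many conjugates of $g^{-1}$ and $g$ lies in the big cell. Jensen's inequality (Lemma~\ref{Lem-Moments}) turns this into $\vfi_2(g)=0$. Unipotent elements and the smaller cells need no separate treatment. The only prerequisites are the GNS construction and the basic structure theory of algebraic groups.

In particular, the argument reproves the simplicity theorem of \cite{Tits} over infinite fields.

\begin{corx}[Tits]\label{CorB}
With $k$ and $G$ as in Theorem~\ref{ThmA}, a subgroup of $G(k)$ which is normalized by $G(k)^+$ and is not contained in $Z(G)$ contains $G(k)^+$.
\end{corx}

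\begin{remark}
(i) The first half of our proof is modelled on the treatment of $SL_2$ in \cite[Proposition 2.2 and Theorem 2.4]{PT}. Two ideas come from there: playing opposite unipotent subgroups against each other to get mixing for the torus, and conjugating an element of the big cell by the torus. The second is also used in \cite{Bekka}. Dogon, Glasner, Gorfine, Hanany and Levit \cite{DGGHL} have extended the method of \cite{PT} to $S$-arithmetic subgroups of groups of rank one over a global field. Proposition~\ref{Prop-Mixing} is a form of the first idea which needs no von Neumann algebra.

(ii) The second half is what allows us to ignore the smaller cells in higher rank. The case $m=1$ of Lemma~\ref{Lem-Moments} is essentially Bekka's vanishing lemma (\cite[Lemma 16]{Bekka07}, \cite[Lemma 2.4]{Bekka}). Passing from an element to a product of many of its conjugates has a precedent for finite groups: Larsen and Tiep \cite{LT} use random products to transfer character bounds from elements of large support to elements of small support.
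\end{remark}

Section~\ref{S-Prelim} contains the two Hilbert space arguments and Section~\ref{S-Alg} the facts on algebraic groups. They are combined in Section~\ref{S-Proof} to prove Theorem~\ref{ThmA}, from which Corollary~\ref{CorB} is deduced in Section~\ref{S-Cor}.

\section{Two preliminary results on invariant functions}\label{S-Prelim}

In this section, $\La$ is a normal subgroup of a group $\Ga$, and $\vfi\in P(\Ga)$ is $\La$-invariant. The GNS construction \cite[Appendix C]{BHV} provides a unitary representation $\pi$ of $\Ga$ on a Hilbert space $\HH$ and a cyclic unit vector $\xi$ such that $\vfi(g)=\langle\pi(g)\xi,\xi\rangle$. We write $\HH^V$ for the space of vectors fixed by a subgroup $V$.

\begin{proposition}\label{Prop-Mixing}
Suppose that $\La$ is generated by two subgroups $V^+$ and $V^-$. Let $(s_n)_{n\geq 1}$ be elements of $\Ga$ normalizing $V^+$ and $V^-$ such that, for $m\neq n$, each of the two cosets $s_m^{-1}s_nV^{\pm}$ consists of $\La$-conjugates of $s_m^{-1}s_n$. Then
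$$\pi(s_nu_n)\eta\to0\quad\text{weakly}$$
for every $\eta\perp\HH^\La$ and every sequence $(u_n)$ in $V^+$.
\end{proposition}

\begin{proof}
Let $V$ be $V^+$ or $V^-$, and choose any $b_n\in s_nV$. We first show that
\begin{equation}\label{Eq-Weak}
\pi(b_n)\zeta\to0\ \text{ weakly, for all }\zeta\perp\HH^V.
\end{equation}
Consider the vectors
$$\zeta=\pi(vx)\xi-\pi(x)\xi,\qquad v\in V,\ x\in\Ga.$$
As $\xi$ is cyclic, a vector is orthogonal to all of them exactly when it is fixed by $V$. So they span a dense subspace of $(\HH^V)^\perp$, and it is enough to check \eqref{Eq-Weak} for such a $\zeta$. The function $\psi(y)=\vfi(x^{-1}yx)$ is $\La$-invariant, because $\La$ is normal. For $m\neq n$ and $b=b_m^{-1}b_n$, we get
$$\langle\pi(b_n)\zeta,\pi(b_m)\zeta\rangle=\psi(v^{-1}bv)-\psi(bv)-\psi(v^{-1}b)+\psi(b)=0,$$
since the four arguments lie in the coset $s_m^{-1}s_nV$, on which $\psi$ is constant. A bounded orthogonal sequence tends weakly to $0$, and \eqref{Eq-Weak} follows.

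Apply \eqref{Eq-Weak} with $b_n=s_n$ to both $V^+$ and $V^-$. Since $\HH^{V^+}\cap\HH^{V^-}=\HH^\La$, the sum $(\HH^{V^+})^\perp+(\HH^{V^-})^\perp$ is dense in $(\HH^\La)^\perp$. Hence
\begin{equation}\label{Eq-Torus}
\pi(s_n)\zeta\to0\ \text{ weakly, for all }\zeta\perp\HH^\La.
\end{equation}

Now write $\eta=\eta'+\eta''$ with $\eta'\in\HH^{V^+}$ and $\eta''\perp\HH^{V^+}$. Both $\eta$ and $\eta''$ are orthogonal to $\HH^\La$, hence so is $\eta'$. In the sum
$$\pi(s_nu_n)\eta=\pi(s_n)\eta'+\pi(s_nu_n)\eta'',$$
the first term tends weakly to $0$ by \eqref{Eq-Torus} and the second by \eqref{Eq-Weak}.
\end{proof}

\begin{lemma}\label{Lem-Moments}
Let $g\in\Ga$ and $m\geq1$. Suppose that, for every $n\geq 2m$, there are $\La$-conjugates $g_1,\dots,g_n$ of $g$ such that
$$\vfi(g_{i_1}^{-1}g_{i_2}\cdots g_{i_{2m-1}}^{-1}g_{i_{2m}})=0$$
whenever the indices $i_1,\dots,i_{2m}$ are pairwise distinct. Then $\vfi(g)=0$.
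\end{lemma}

\begin{proof}
The operator $T=\frac1n\sum_{i=1}^n\pi(g_i)$ satisfies $\langle T\xi,\xi\rangle=\vfi(g)$. The Cauchy--Schwarz inequality, followed by Jensen's inequality for the positive operator $T^*T$, gives
\begin{align*}
|\vfi(g)|^{2m}&\leq\langle T^*T\xi,\xi\rangle^m\leq\langle(T^*T)^m\xi,\xi\rangle\\
&=\frac1{n^{2m}}\sum_{i_1,\dots,i_{2m}=1}^n\vfi(g_{i_1}^{-1}g_{i_2}\cdots g_{i_{2m-1}}^{-1}g_{i_{2m}}).
\end{align*}
Only the tuples with a repeated index contribute, and there are at most $\binom{2m}{2}n^{2m-1}$ of them. Since $|\vfi|\leq1$, we obtain $|\vfi(g)|^{2m}\leq\binom{2m}{2}/n$. Let $n\to\infty$.
\end{proof}

\section{Some facts about the big cell and conjugacy classes}\label{S-Alg}

Let $k$ and $G$ be as in Theorem~\ref{ThmA}. We identify $G$ with its points over an algebraic closure of $k$. As $k$ is infinite, $G(k)$ is Zariski dense in $G$ \cite[18.3]{Borel}.

\subsection{The big cell}
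In this subsection we assume that $G(k)^+\neq\{e\}$. Let $S$ be a maximal $k$-split torus and $L$ its centralizer. Choose a system of positive $k$-roots of $S$, and let $U^+$ and $U^-$ be the unipotent radicals of the corresponding opposite minimal parabolic $k$-subgroups. We use three standard facts.

\begin{itemize}
\item[(a)] The group $G(k)^+$ is generated by $U^+(k)$ and $U^-(k)$ \cite[6.2]{BT73}.

\item[(b)] Some $w_0\in G(k)$ normalizes $S$ and exchanges the positive and the negative $k$-roots. The \textbf{big cell} $\Omega=U^+w_0LU^+$ is Zariski open in $G$, and
$$\Omega\cap G(k)=U^+(k)\,w_0\,L(k)\,U^+(k).$$
See \cite[14.21 and \S21]{Borel}.

\item[(c)] Each of the groups $U^\pm(k)$ has a series of normal subgroups
$$U^\pm(k)=V_1\supset\dots\supset V_{r+1}=\{e\},$$
normalized by $S(k)$, such that $V_i/V_{i+1}$ is a $k$-vector space on which conjugation by $s\in S(k)$ is multiplication by $\alpha_i(s)$, for a $k$-root $\alpha_i$. (For $U^+$, list the positive $k$-roots $\alpha_1,\dots,\alpha_r$ by non-decreasing height, and let $V_i$ be generated by the $k$-points of the root groups of $\alpha_i,\dots,\alpha_r$.) See \cite[\S3]{BT65} or \cite[\S21]{Borel}.
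\end{itemize}

By (a) and (c), the normal subgroup $G(k)^+$ of $G(k)$ is infinite. Its Zariski closure is therefore a normal $k$-subgroup of $G$ of positive dimension. Thus $G(k)^+$ is Zariski dense in $G$.

Call $s\in S(k)$ \textbf{regular} if $\alpha(s)\neq1$ for every $k$-root $\alpha$. The following property of such elements is classical.

\begin{lemma}\label{Lem-Regular}
If $s\in S(k)$ is regular, then every element of $sU^\pm(k)$ is conjugate to $s$ under $U^\pm(k)$.
\end{lemma}

\begin{proof}
For $u,v\in V_i$, we have $v(su)v^{-1}=su'$ with $u'=(s^{-1}vs)uv^{-1}$. The image of $u'$ in $V_i/V_{i+1}$ is $(\alpha_i(s)^{-1}-1)\bar v+\bar u$, which is $0$ for a suitable $v$. So every element of $sV_i$ is $V_i$-conjugate to an element of $sV_{i+1}$. Apply this for $i=1,\dots,r$.
\end{proof}

\begin{lemma}\label{Lem-Cell}
Let $g\in\Omega\cap G(k)^+$. There are $w\in G(k)$ and sequences $(s_n)$ in $S(k)$ and $(u_n)$ in $U^+(k)$ such that every $ws_nu_n$ is $G(k)^+$-conjugate to $g$, and $s_m^{-1}s_n$ is regular for $m\neq n$.
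\end{lemma}

\begin{proof}
By (b), $g$ is $U^+(k)$-conjugate to some $wu$ with $w\in w_0L(k)$ and $u\in U^+(k)$. Note that $w\in G(k)^+$.

Every cocharacter $\la$ of $S$ is defined over $k$, and $\alpha(\la(x))=x^{\langle\alpha,\la\rangle}$ for an integer $\langle\alpha,\la\rangle$. Call $\la$ positive if $\langle\alpha,\la\rangle>0$ for all positive $k$-roots $\alpha$. Define another cocharacter of $S$ by
$$\la'(x)=w^{-1}\la(x)^{-1}w\,\la(x).$$
Then $\la'(k^*)\subset G(k)^+$, since $G(k)^+$ is normal in $G(k)$ and contains $w$. Moreover, $\langle\alpha,\la'\rangle=\langle\alpha,\la\rangle-\langle w\alpha,\la\rangle$. As $w$ sends positive roots to negative ones, $\la'$ is positive whenever $\la$ is.

Fix a positive $\la$ and put $\mu=\la'$ and $\nu=\mu'$. For every $x\in k^*$, the element
$$\mu(x)^{-1}(wu)\mu(x)=w\cdot\nu(x)\cdot\mu(x)^{-1}u\mu(x)$$
is $G(k)^+$-conjugate to $g$ and lies in $w\nu(x)U^+(k)$. Since $\nu$ is positive, $d=\prod_{\alpha>0}\langle\alpha,\nu\rangle$ is a positive integer. Since $k$ is infinite, there are $x_n\in k^*$ with pairwise distinct $d$-th powers. Then $(x_n/x_m)^{\langle\alpha,\nu\rangle}\neq1$ for all $m\neq n$ and all $k$-roots $\alpha$, and we can take $s_n=\nu(x_n)$.
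\end{proof}

\subsection{Products of conjugates}
Here $G(k)^+$ is allowed to be trivial. We use the following fact \cite[Proposition 2.2]{Borel}. If $X$ is the image of a $k$-morphism from an irreducible $k$-variety to $G$, and $e\in X=X^{-1}$, then the subgroup generated by $X$ is closed, connected, defined over $k$, and equal to the $m$-fold product $X\cdots X$ for some $m$.

\begin{lemma}\label{Lem-Products}
Let $g\in G(k)\setminus Z(G)$ and set $c(y)=ygy^{-1}$. For some $m\geq1$, the morphism $F\colon G^{2m}\to G$ given by
$$F(y_1,\dots,y_{2m})=c(y_1)^{-1}c(y_2)\cdots c(y_{2m-1})^{-1}c(y_{2m})$$
is surjective. In particular, the conjugacy class of $g$ in $G(k)$ is infinite.
\end{lemma}

\begin{proof}
The set $X=\{c(y)^{-1}c(z)\mid y,z\in G\}$ contains $e$, is stable under inversion and conjugation, and is not $\{e\}$. So it generates a non-trivial connected normal $k$-subgroup, which must be $G$. This gives the first assertion. It follows that $c(G)$ is infinite, and hence so is its dense subset $c(G(k))$.
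\end{proof}

\section{Proof of Theorem~\ref{ThmA}}\label{S-Proof}

Put $\Ga=G(k)$, $\La=G(k)^+$ and $Z=Z(G)(k)$.

\subsection{Proof of the decomposition}
Let $\vfi\in P(\Ga)$ be $\La$-invariant, with GNS triple $(\pi,\HH,\xi)$. Write $\xi=\xi_1+\xi_2$ with $\xi_1\in\HH^\La$ and $\xi_2\perp\HH^\La$. As $\La$ is normal, $\HH^\La$ is stable under $\Ga$, and so
$$\vfi=\psi_1+\psi_2,\qquad\text{where }\psi_i(g)=\langle\pi(g)\xi_i,\xi_i\rangle.$$
The function $\psi_1$ is constant on each coset of $\La$. Hence $\psi_1$ is $\La$-invariant, and so is $\psi_2$. Set $t=\|\xi_1\|^2$ and $\vfi_i=\psi_i/\|\xi_i\|^2$, with the conventions $\vfi_1=\Un_\Ga$ if $\xi_1=0$ and $\vfi_2=\delta_e$ if $\xi_2=0$. Then $\vfi=t\vfi_1+(1-t)\vfi_2$ and $\vfi_1=1$ on $\La$.

It remains to see that $\vfi_2=0$ outside $Z$. We may assume that $\xi_2\neq0$, which forces $\La\neq\{e\}$.

\medskip
$\bullet$ \textit{First step: $\vfi_2$ vanishes on $\Omega\cap\La$.}

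Let $g\in\Omega\cap\La$, and take $w$, $s_n$, $u_n$ from Lemma~\ref{Lem-Cell}. By (a) and Lemma~\ref{Lem-Regular}, Proposition~\ref{Prop-Mixing} applies with $V^\pm=U^\pm(k)$. Therefore
$$\psi_2(g)=\psi_2(ws_nu_n)=\langle\pi(s_nu_n)\xi_2,\pi(w^{-1})\xi_2\rangle\longrightarrow0,$$
and so $\psi_2(g)=0$.

\medskip
$\bullet$ \textit{Second step: $\vfi_2$ vanishes on $\Ga\setminus Z$.}

Let $g\in\Ga\setminus Z$, take $m$ and $F$ from Lemma~\ref{Lem-Products}, and let $n\geq2m$. For pairwise distinct indices $i_1,\dots,i_{2m}$ in $\{1,\dots,n\}$, the set
$$\{(y_1,\dots,y_n)\in G^n\mid F(y_{i_1},\dots,y_{i_{2m}})\in\Omega\}$$
is Zariski open, and it is non-empty because $F$ is surjective. Since $G^n$ is irreducible and $\La^n$ is dense in it, some $(y_1,\dots,y_n)\in\La^n$ belongs to all of these finitely many sets. Put $g_i=y_igy_i^{-1}$. Every product
$$g_{i_1}^{-1}g_{i_2}\cdots g_{i_{2m-1}}^{-1}g_{i_{2m}}$$
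with pairwise distinct indices lies in $\Omega$. It also lies in $\La$, since the $g_i$ all have the same image in $\Ga/\La$. By the first step, $\vfi_2$ vanishes on these products. Lemma~\ref{Lem-Moments}, applied to $\vfi_2$, gives $\vfi_2(g)=0$.

\subsection{Proof of the description of the characters}
The traces equal to $1$ on $\La$ are the traces of $\Ga/\La$. They form a face of the set of traces of $\Ga$, because traces are bounded by $1$. So $\Char(\Ga/\La)$ consists precisely of the characters of $\Ga$ equal to $1$ on $\La$. Also, $\widetilde\chi$ is a trace for every $\chi\in\widehat Z$: it is conjugation invariant, and it is a diagonal coefficient of the representation induced from $\chi$.

Let $\vfi\in\Char(\Ga)$, and write $\vfi=t\vfi_1+(1-t)\vfi_2$ as above. Being supported on $Z$, the function $\vfi_2$ is a trace, and hence so is $\vfi_1$ if $t>0$. By extremality, $\vfi=\vfi_1$ or $\vfi=\vfi_2$. In the first case, $\vfi\in\Char(\Ga/\La)$. In the second, Fourier expansion on the finite abelian group $Z$ expresses $\vfi$ as a convex combination of the traces $\widetilde\chi$, so $\vfi$ is one of them.

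Finally, we check that each $\widetilde\chi$ is extremal. Let $\widetilde\chi=a\psi+(1-a)\psi'$ with traces $\psi,\psi'$ and $0<a<1$. Since $|\chi|=1$, we have $\psi=\chi$ on $Z$. Let $g\in\Ga\setminus Z$. By Lemma~\ref{Lem-Products} and the finiteness of $Z$, for every $n$ there are conjugates $g_1,\dots,g_n$ of $g$ in distinct cosets of $Z$. The Cauchy--Schwarz inequality, used as in Lemma~\ref{Lem-Moments}, and the positive definiteness of $\psi'$ give
$$a\,n^2|\psi(g)|^2\leq a\sum_{i,j}\psi(g_i^{-1}g_j)\leq\sum_{i,j}\widetilde\chi(g_i^{-1}g_j)=n.$$
Hence $\psi(g)=0$, and $\psi=\widetilde\chi$. \qed

\section{Proof of Corollary~\ref{CorB}}\label{S-Cor}

Keep the notation of Section~\ref{S-Proof}. We may assume that $\La\neq\{e\}$, so that $\La$ is infinite. Let $N\not\subset Z$ be a subgroup of $\Ga$ normalized by $\La$. Its indicator function $\Un_N$ is $\La$-invariant, and it is of positive type, being a diagonal coefficient of $\ell^2(\Ga/N)$. Write $\Un_N=t\vfi_1+(1-t)\vfi_2$ as in Theorem~\ref{ThmA}. Evaluating at a point of $N\setminus Z$ shows that $t>0$. Then $\Un_N=t>0$ on $\La\setminus Z$, so $N$ contains $\La\setminus Z$. This set is the complement of a proper subgroup of $\La$, and therefore generates $\La$. \qed

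\begin{thebibliography}{DGGHL25}

\bibitem[Bek07]{Bekka07} B.~Bekka, \textit{Operator-algebraic superrigidity for $SL_n(\mathbb Z)$, $n\geq3$}, Invent. Math. \textbf{169} (2007), 401--425.

\bibitem[Bek19]{Bekka} B.~Bekka, \textit{Character rigidity of simple algebraic groups}, arXiv:1908.06928 (2019).

\bibitem[BHV08]{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \textit{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem[Bor91]{Borel} A.~Borel, \textit{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[BT65]{BT65} A.~Borel and J.~Tits, \textit{Groupes r\'eductifs}, Publ. Math. IH\'ES \textbf{27} (1965), 55--150.

\bibitem[BT73]{BT73} A.~Borel and J.~Tits, \textit{Homomorphismes ``abstraits'' de groupes alg\'ebriques simples}, Ann. of Math. (2) \textbf{97} (1973), 499--571.

\bibitem[DGGHL25]{DGGHL} A.~Dogon, M.~Glasner, Y.~Gorfine, L.~Hanany and A.~Levit, \textit{Non-uniform higher-rank lattices are character rigid}, arXiv:2507.21862 (2025).

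\bibitem[Kir65]{Kirillov} A.~A.~Kirillov, \textit{Positive definite functions on a group of matrices with elements from a discrete field}, Dokl. Akad. Nauk SSSR \textbf{162} (1965).

\bibitem[LT24]{LT} M.~Larsen and P.~H.~Tiep, \textit{Uniform character bounds for finite classical groups}, arXiv:2403.09046 (2024).

\bibitem[Ovc71]{Ovcinnikov} S.~V.~Ov\v{c}innikov, \textit{Positive definite functions on Chevalley groups}, Funkcional. Anal. i Prilo\v{z}en. \textbf{5} (1971).

\bibitem[PT16]{PT} J.~Peterson and A.~Thom, \textit{Character rigidity for special linear groups}, J. Reine Angew. Math. \textbf{716} (2016), 207--228; arXiv:1303.4007.

\bibitem[Tit64]{Tits} J.~Tits, \textit{Algebraic and abstract simple groups}, Ann. of Math. (2) \textbf{80} (1964), 313--329.

\end{thebibliography}

\end{document}
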